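# A short proof of the structure theorem for quantum correlations on quantum spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bochniak, Kasprzak and Sołtan characterized commuting-operator correlations with quantum questions and answers by states on two tensor products, and the synchronous ones by traces. Their proof rests on Kasparov's dilation theorem and on the theory of operator system tensor products. We prove the same results from the square root of a Choi matrix, one reflection per player, and one sum of squares. The same reflection proves their strong extension theorem without its separability hypothesis.

## 1. The theorem and its history

### 1.1 Definitions

C\*-algebras are unital, *homomorphism* means unital \*-homomorphism, and *ucp* means unital completely positive. Inner products are linear in the second variable. The algebras of questions and answers are

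$$P=\bigoplus_{l=1}^{N}M_{m_l},\qquad A=\bigoplus_{k=1}^{N'}M_{n_k}.$$

The letter $e$ denotes a matrix unit of $A$, and $f,g,h$ denote matrix units of $P$.

For a linear map $\varphi\colon A\to P\otimes B$, write $\varphi(a)=\sum_f f\otimes\varphi_f(a)$. We call the elements $\varphi_f(a)\in B$ the *coefficients* of $\varphi$. The map $\varphi$ is a homomorphism exactly when

$$\varphi_f(ab)=\sum_{gh=f}\varphi_g(a)\varphi_h(b),\qquad \varphi_f(a)^*=\varphi_{f^*}(a^*),\qquad \varphi_f(1)=\begin{cases}1,&f\text{ diagonal},\\0,&\text{otherwise.}\end{cases}\tag{1}$$

Let $\mathcal C$ be the universal C\*-algebra generated by elements $\Phi_f(a)$ that are linear in $a$ and satisfy (1). It exists because (1) forces $\|\Phi_f(a)\|\le\|a\|$. Thus $\Phi\colon A\to P\otimes\mathcal C$ is a homomorphism, and every homomorphism $A\to P\otimes B$ equals $(\mathrm{id}\otimes\Lambda)\Phi$ for a unique homomorphism $\Lambda\colon\mathcal C\to B$.

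Let $S\subset\mathcal C$ be the closed span of the coefficients of $\Phi$. It is an operator system. In [BKS], $\mathcal C$ and $S$ are denoted $\mathrm C(\mathbb M_{\mathbb P,\mathbb O})$ and $\mathbb S_{\mathbb P,\mathbb O}$.

For ucp maps $\lambda,\mu\colon S\to B(H)$ with commuting ranges, put $(\lambda\cdot\mu)(x\otimes y)=\lambda(x)\mu(y)$. By definition, $u\in S\otimes S$ is positive in the *commuting tensor product* $S\otimes_cS$ if $(\lambda\cdot\mu)(u)\ge0$ for all such pairs. A state on $S\otimes_cS$ is a unital functional that is nonnegative on these elements.

A *strategy* $(\varphi,\psi,\xi)$ consists of a unit vector $\xi\in H$ and ucp maps $\varphi,\psi\colon A\to P\otimes B(H)$ such that every coefficient of $\varphi$ commutes with every coefficient of $\psi$. In leg notation, $\varphi(a)_{13}$ commutes with $\psi(b)_{23}$. The strategy *realizes* the linear map $T\colon A\otimes A\to P\otimes P$ given by

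$$T(a\otimes b)=\sum_{f,g}\langle\xi,\varphi_f(a)\psi_g(b)\xi\rangle\,f\otimes g .$$

A functional $\sigma$ whose domain contains $S\otimes S$ *represents* $T$ if

$$T(a\otimes b)=\sum_{f,g}\sigma\bigl(\Phi_f(a)\otimes\Phi_g(b)\bigr)\,f\otimes g .$$

In that case $T$ determines $\sigma$ on $S\otimes S$.

For a pair $\alpha=(e,f)$ of matrix units with $e\in M_{n_k}$ and $f\in M_{m_l}$, put

$$c_\alpha=\Phi_f(e),\qquad w_\alpha=\frac1{Nn_km_l},\qquad \alpha^*=(e^*,f^*).$$

For $\beta=(e',f')$, let $T_{\alpha\beta}$ be the coefficient of $f\otimes f'$ in $T(e\otimes e')$. Following [BKS, Definition 6.1], $T$ is *synchronous* if $\sum_\alpha w_\alpha T_{\alpha\alpha}=1$.

### 1.2 The theorem

The main result of [BKS] on correlations has a general part and a synchronous part.

**Theorem A** ([BKS, Theorem 5.8]). *For a linear map $T\colon A\otimes A\to P\otimes P$, the following are equivalent.*

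- (i) *$T$ is realized by a strategy.*
- (ii) *$T$ is realized by a strategy whose two maps are homomorphisms.*
- (iii) *$T$ is represented by a state on $\mathcal C\otimes_{\max}\mathcal C$.*
- (iv) *$T$ is represented by a state on $S\otimes_cS$.*

Such a map $T$ is called a *realizable correlation*.

**Theorem B** ([BKS, Lemma 6.4, Theorems 6.5 and 6.6]). *The synchronous realizable correlations are exactly the maps $T^\tau$ defined by*

$$T^\tau_{\alpha\beta}=\tau(c_\alpha c_\beta^*),$$

*where $\tau$ is a tracial state on $\mathcal C$.*

*Moreover, suppose that $(\varphi,\psi,\xi)$ realizes a synchronous $T$. For $\alpha=(e,f)$ put $U_\alpha=\varphi_f(e)$ and $W_\alpha=\psi_f(e)$. Then:*

- (a) *$W_\alpha\xi=U_\alpha^*\xi$ for all $\alpha$.*
- (b) *The vector state $\omega_\xi$ is tracial on $C^*(\{U_\alpha\})$ and on $C^*(\{W_\alpha\})$.*
- (c) *If $\varphi=(\mathrm{id}\otimes\Lambda)\Phi$ for a homomorphism $\Lambda$, then $\tau=\omega_\xi\circ\Lambda$ is tracial and $T=T^\tau$.*

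### 1.3 Previous proofs

For commutative $P$ and $A$, the description by states goes back to Fritz [Fr] and Junge et al. [J+]. The description by traces is due to Paulsen, Severini, Stahlke, Todorov and Winter [PSSTW]. Brannan, Ganesan and Harris [BGH] treated $P=M_n$, $A=\mathbb C^c$. For full matrix algebras, Todorov and Turowska [TT] gave a description by states using a different universal algebra, and a tracial description was found independently in [BHTT].

The only earlier proof I know in full generality is that of [BKS]. It starts from Kasparov's dilation theorem, which rests on the stabilization theorem for Hilbert modules and gives homomorphisms into multiplier algebras. From this it derives a universal property of $S$ (Theorem 3.3) and a strong extension property (Theorem 3.9). With several theorems of [KPTT], these give a complete order embedding of tensor products (Lemma 3.10 and Corollary 3.11). The implication (i)⇒(ii) is then reached through (iv) and (iii). The synchronous part analyses the equality cases in a chain of inequalities.

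### 1.4 What is new

Theorems A and B are due to [BKS]. The contribution here is the proof.

- We prove (i)⇒(ii) directly, by a formula in a finite matrix algebra. The formula treats all blocks of $P$ at once, with an ancilla whose size does not depend on $P$. Condition (iv) then follows from its definition.
- The general facts needed for Theorems A and B are positive square roots, the GNS construction, Hahn–Banach extension of states, and the Schwarz inequality $\varphi(a)^*\varphi(a)\le\varphi(a^*a)$. We use no dilation theorem, Hilbert modules or theorems on operator system tensor products. We also avoid Boca's theorem on free products [Bo, DK], a common tool in the commutative case.
- Statements (a) and (b) of Theorem B are proved for ucp strategies, whereas [BKS] assumes homomorphisms.
- Section 5 shows that the same formula also replaces Kasparov's theorem in the extension results for infinite-dimensional $A$. That section is not needed for Theorems A and B.

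The ingredients are classical. The square root is Choi's construction [Ch]. The reflection is Householder's, and is a form of Halmos's unitary dilation. Such dilations are used for commutative $A$ in [BGH, Section 1], and for classical games, with one ancilla per question, in [BZ, Lemma B.1]. Estimating $\|W\xi-U^*\xi\|$ is standard for almost synchronous classical correlations; see for example [MPS]. The passage between (a) and traces follows [PSSTW].

## 2. The dilation

Let $v$ and $\iota$ be isometries with the same domain and codomain, and suppose $\iota^*v=0$. Put

$$z=v-\iota,\qquad R=1-zz^*.$$

Then $z^*z=2$ and $z^*\iota=-1$. Hence $R=R^*$, $R^2=1$ and $R\iota=\iota+z=v$. So for any representation $\rho$ on the codomain,

$$\pi(a)=R\rho(a)R\ \text{ is a homomorphism, and }\ \iota^*\pi(a)\iota=v^*\rho(a)v.\tag{2}$$

**Lemma.** *Let $q=n_1+\dim A$. Every ucp map $\varphi$ from $A$ to a C\*-algebra $D$ is the $(1,1)$ entry of a homomorphism $\pi\colon A\to M_q(D)$.*

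*Proof.* Identify $\mathbb C^q$ with $\mathbb C^{n_1}\oplus A$. Its orthonormal basis is the standard basis $\varepsilon_1,\dots,\varepsilon_{n_1}$ followed by the matrix units $e^k_{ij}$. Let $\rho\colon A\to M_q\subset M_q(D)$ act through the first block on $\mathbb C^{n_1}$ and by left multiplication on $A$.

The matrix $[e^k_{ij}]_{i,j}$ is positive, so $[\varphi(e^k_{ij})]_{i,j}\in M_{n_k}(D)$ is positive. Let $[r^k_{ij}]$ be its positive square root. Define two columns in $\mathbb C^q\otimes D$:

$$\iota=\varepsilon_1\otimes1,\qquad v=\sum_{k,j,p}e^k_{jp}\otimes r^k_{pj}.$$

Then $\rho(e^k_{ij})v=\sum_pe^k_{ip}\otimes r^k_{pj}$, and therefore

$$v^*\rho(e^k_{ij})v=\sum_p(r^k_{pi})^*r^k_{pj}=\varphi(e^k_{ij}).$$

Thus $v^*\rho(\cdot)v=\varphi$, and in particular $v^*v=1$. Clearly $\iota^*v=0$. The reflection $R$ belongs to $M_q(D)$, so (2) gives $\pi$. ∎

The construction never leaves $D$. For $D=P\otimes B$, it therefore respects both the block structure of $P$ and everything that commutes with $B$.

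## 3. Proof of Theorem A

**(i)⇒(ii).** Let $(\varphi,\psi,\xi)$ realize $T$. The coefficients of $\varphi$ and of $\psi$ generate commuting C\*-algebras $B_1,B_2\subset B(H)$. Apply the Lemma with $D=P\otimes B_1$ and with $D=P\otimes B_2$. This gives homomorphisms

$$\tilde\varphi\colon A\to P\otimes(M_q\otimes B_1),\qquad \tilde\psi\colon A\to P\otimes(M_q\otimes B_2),$$

whose coefficients have $(1,1)$ entries $\varphi_f(a)$ and $\psi_g(b)$.

On $\mathbb C^q\otimes\mathbb C^q\otimes H$, let $M_q\otimes B_1$ act on the first and third factors, and let $M_q\otimes B_2$ act on the second and third. These actions commute. For $\tilde\xi=\varepsilon_1\otimes\varepsilon_1\otimes\xi$ we have

$$\langle\tilde\xi,\tilde\varphi_f(a)\tilde\psi_g(b)\tilde\xi\rangle=\langle\xi,\varphi_f(a)\psi_g(b)\xi\rangle .$$

So $(\tilde\varphi,\tilde\psi,\tilde\xi)$ realizes $T$.

**(ii)⇒(iii).** The two homomorphisms correspond to representations $\Lambda_1,\Lambda_2$ of $\mathcal C$. Their ranges commute because the images of the generators do. Hence $x\otimes y\mapsto\langle\xi,\Lambda_1(x)\Lambda_2(y)\xi\rangle$ defines a state on $\mathcal C\otimes_{\max}\mathcal C$, and it represents $T$.

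**(iii)⇒(i).** Let $(\pi,\xi)$ be the GNS representation of the state. Take $\varphi_f(a)=\pi(\Phi_f(a)\otimes1)$ and $\psi_g(b)=\pi(1\otimes\Phi_g(b))$.

**(iii)⇔(iv).** We show that $u\in S\otimes S$ is positive in $S\otimes_cS$ if and only if it is positive in $\mathcal C\otimes_{\max}\mathcal C$. This suffices, because by Hahn–Banach the states of a unital self-adjoint subspace of a C\*-algebra are exactly the restrictions of states of the algebra.

A faithful representation of $\mathcal C\otimes_{\max}\mathcal C$ restricts on $S\otimes S$ to a map of the form $\lambda\cdot\mu$. This proves "only if".

Conversely, let $u$ be positive in $\mathcal C\otimes_{\max}\mathcal C$. Take ucp maps $\lambda,\mu\colon S\to B(H)$ with commuting ranges and a unit vector $\xi\in H$. The functional $\omega_\xi\circ(\lambda\cdot\mu)$ represents the map realized by the strategy

$$\bigl((\mathrm{id}\otimes\lambda)\Phi,\ (\mathrm{id}\otimes\mu)\Phi,\ \xi\bigr).$$

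By (i)⇒(iii), this functional is the restriction of a state on $\mathcal C\otimes_{\max}\mathcal C$. So it is nonnegative at $u$. Since $\xi$ was arbitrary, $(\lambda\cdot\mu)(u)\ge0$. ∎

**Remarks.**

1. For a strategy as in (ii), the map $a\otimes b\mapsto\varphi(a)_{13}\psi(b)_{23}$ is a homomorphism. Hence every realizable $T$ is ucp. Setting $a=1$ or $b=1$ shows that it is non-signalling.
2. Allowing an arbitrary state on $B(H)$ in place of $\omega_\xi$ gives the same correlations, by the GNS construction.
3. The step (i)⇒(ii) multiplies $\dim H$ by $q^2$, so finite-dimensional strategies stay finite-dimensional.
4. We defined $\otimes_c$ with ucp maps, as [BKS] does. The definition in [KPTT] allows all completely positive maps and gives the same cone. To see this, add $t\,\omega(\cdot)1$ to each map, where $\omega$ is a state on $S$ and $t>0$. Conjugate each map by the inverse square root of its value at $1$. The resulting maps are ucp and still commute. Undo the conjugation and let $t\to0$.

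## 4. Proof of Theorem B

Let $\mathrm{tr}$ be the average of the $N$ normalized block traces of $P$. Distinct matrix units are orthogonal for $\mathrm{tr}$, and $\mathrm{tr}(f^*f)=1/(Nm_l)$ for $f\in M_{m_l}$. If $n(e)$ is the size of the block containing $e$, then $\sum_e e^*e/n(e)=1$.

Let $\varphi\colon A\to P\otimes B$ be ucp, and put $U_\alpha=\varphi_f(e)$ for $\alpha=(e,f)$. Since $U_\alpha^*=U_{\alpha^*}$ and $w_{\alpha^*}=w_\alpha$, the Schwarz inequality gives

$$\sum_\alpha w_\alpha U_\alpha U_\alpha^*=\sum_\alpha w_\alpha U_\alpha^*U_\alpha=(\mathrm{tr}\otimes\mathrm{id})\Bigl(\sum_e\frac{\varphi(e)^*\varphi(e)}{n(e)}\Bigr)\le1.\tag{3}$$

Equality holds if $\varphi$ is a homomorphism.

**From strategies to traces.** Let $(\varphi,\psi,\xi)$ realize a synchronous $T$. We have $T_{\alpha\alpha}=\langle U_\alpha^*\xi,W_\alpha\xi\rangle$. Applying (3) to $\varphi$ and to $\psi$ yields

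$$\sum_\alpha w_\alpha\|W_\alpha\xi-U_\alpha^*\xi\|^2\le 2-2\operatorname{Re}\sum_\alpha w_\alpha T_{\alpha\alpha}=0 .$$

This proves (a). Replacing $\alpha$ by $\alpha^*$ also gives $W_\alpha^*\xi=U_\alpha\xi$. Hence, for $x\in C^*(\{U_\beta\})$,

$$\langle\xi,U_\alpha x\xi\rangle=\langle W_\alpha\xi,x\xi\rangle=\langle\xi,xW_\alpha^*\xi\rangle=\langle\xi,xU_\alpha\xi\rangle .$$

Moving one generator at a time shows that $\omega_\xi$ is tracial on this algebra. The same argument with $U$ and $W$ exchanged completes (b).

In (c), the state $\tau$ is tracial by (b). By (a),

$$T_{\alpha\beta}=\langle\xi,U_\alpha W_\beta\xi\rangle=\langle\xi,U_\alpha U_\beta^*\xi\rangle=\tau(c_\alpha c_\beta^*).$$

By Theorem A(ii), every synchronous realizable $T$ has a strategy to which (c) applies.

**From traces to strategies.** Let $\tau$ be a tracial state on $\mathcal C$, with GNS representation $(\Lambda,\xi)$. Put $\varphi=(\mathrm{id}\otimes\Lambda)\Phi$, so that $U_\alpha=\Lambda(c_\alpha)$. Since $\tau$ is tracial, $J\Lambda(x)\xi=\Lambda(x^*)\xi$ defines an antiunitary involution. Put $W_\alpha=JU_\alpha J$. Then

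$$W_\alpha\Lambda(x)\xi=\Lambda(xc_\alpha^*)\xi ,$$

so $W_\alpha$ commutes with every $U_\beta$.

When $a$ and $b$ are matrix units, the relations (1) involve only the scalars $0$ and $1$. They are therefore preserved by the conjugate-linear \*-automorphism $X\mapsto JXJ$. So $\psi(e)=\sum_ff\otimes W_{(e,f)}$ extends linearly to a homomorphism.

The strategy $(\varphi,\psi,\xi)$ realizes $T^\tau$, because $\langle\xi,U_\alpha W_\beta\xi\rangle=\tau(c_\alpha c_\beta^*)$. Finally, equality in (3) for $\Phi$ gives $\sum_\alpha w_\alpha T^\tau_{\alpha\alpha}=\tau(1)=1$. ∎

## 5. Supplement: arbitrary answer algebras

Now let $A$ be any unital C\*-algebra, with $P$ still finite-dimensional. The definitions of $\mathcal C$, $\Phi$ and $S$ are unchanged. In place of the Choi matrix we use the ordinary Stinespring theorem [Pa]: every ucp map into $B(H)$ is the compression of a representation by an isometry.

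**Theorem C.** *For every C\*-algebra $B$ and every ucp map $\varphi\colon A\to P\otimes B$, there is a ucp map $\eta\colon\mathcal C\to B$ with $(\mathrm{id}\otimes\eta)\Phi=\varphi$.*

*Proof.* Represent $B\subset B(H)$, and view $P\subset M_m$ as block diagonal matrices. Stinespring's theorem gives a representation $\rho$ of $A$ on a Hilbert space $K$ and isometries $V_1,\dots,V_m\colon H\to K$ such that $V_s^*\rho(a)V_t$ is the $(s,t)$ entry of $\varphi(a)$.

Replace $\rho$ by $\rho\oplus\rho$. Keep $V_1,\dots,V_m$ in the first summand, and let $V_0$ be a copy of $V_1$ in the second. Then $V_0^*V_t=0$ for $t\ge1$, and

$$V_s^*\rho(A)V_t\subset B\qquad(0\le s,t\le m).$$

Let $\mathcal D$ be the C\*-algebra generated by $\rho(A)$ and all $V_sV_t^*$. If $x$ is a word in these generators, then $V_0^*xV_0$ is a product of elements $V_s^*\rho(a)V_t$. Hence $V_0^*\mathcal DV_0\subset B$.

Let $E_{st}$ be the matrix units of $M_m$, and let $\bar t$ be the first index of the block containing $t$. Put

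$$\iota=1\otimes V_0,\qquad v=\sum_{t=1}^mE_{\bar t\,t}\otimes V_t .$$

Then $\iota^*v=0$, and

$$v^*(1\otimes\rho(a))v=\sum_{\bar s=\bar t}E_{st}\otimes V_s^*\rho(a)V_t=\varphi(a).$$

In particular $v$ is an isometry. Each $E_{\bar t\,t}$ lies in $P$, so the reflection $R$ lies in $P\otimes\mathcal D$. By (2), $\pi(a)=R(1\otimes\rho(a))R$ is a homomorphism $A\to P\otimes\mathcal D$ with $\iota^*\pi(\cdot)\iota=\varphi$. Write $\pi=(\mathrm{id}\otimes\Lambda)\Phi$ and take $\eta=V_0^*\Lambda(\cdot)V_0$. ∎

**Corollary.**

1. *Every ucp map $\lambda\colon S\to B$ extends to a ucp map $\mathcal C\to B$.*
2. *If $E$ is a norm-closed operator system, every ucp map $A\to P\otimes E$ equals $(\mathrm{id}\otimes\lambda)\Phi$ for a unique ucp map $\lambda\colon S\to E$.*
3. *If a ucp map $\eta$ on $\mathcal C$ agrees on $S$ with a representation $\pi$, then $\eta=\pi$. Moreover, $\mathcal C$ is the C\*-envelope of $S$.*
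4. *If $A$ is separable and has the lifting property, then $\mathcal C$ and $S$ have the lifting property.*

Here the lifting property means that every ucp map into a quotient $B/I$ lifts to a ucp map into $B$. Parts 1 and 2 are [BKS, Theorems 3.9 and 3.3] with the separability hypothesis removed. Parts 3 and 4 come from [BKS, Theorems 3.8, 4.1 and 4.3]. Their arguments are standard and are included for completeness.

*Proof.* 1. Apply Theorem C to $(\mathrm{id}\otimes\lambda)\Phi$ and compare coefficients.

2. Embed $E$ in a C\*-algebra, apply Theorem C, and restrict $\eta$ to $S$. Its values on the coefficients of $\Phi$ are prescribed and lie in $E$.

3. Fix $a\in A$ and put $x_f=\Phi_f(a)$. The element $\sum_f\mathrm{tr}(f^*f)\,x_f^*x_f=(\mathrm{tr}\otimes\mathrm{id})\Phi(a^*a)$ lies in $S$. Since $\eta=\pi$ on $S$,

$$\sum_f\mathrm{tr}(f^*f)\bigl(\eta(x_f^*x_f)-\eta(x_f)^*\eta(x_f)\bigr)=0 .$$

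Each summand is positive, hence zero. The coefficients form a self-adjoint generating set, so $\eta$ is a homomorphism by Choi's multiplicative domain theorem [Pa, Theorem 3.18]. Thus $\eta=\pi$.

For the envelope, represent $\mathcal C\subset B(H)$ and let $\kappa$ be a quotient map of $\mathcal C$ that is completely isometric on $S$. Arveson's extension theorem [Pa] extends $(\kappa|_S)^{-1}$ to a ucp map $\theta\colon\kappa(\mathcal C)\to B(H)$. Then $\theta\kappa$ is the identity on $S$, hence on $\mathcal C$. So $\kappa$ is injective.

4. We use Kirchberg's theorem that the full group C\*-algebra $F=C^*(\mathbb F_\infty)$ has the lifting property [BO, Theorem 13.1.3]. Since $\mathcal C$ is separable, there is a surjective homomorphism $\kappa\colon F\to\mathcal C$. Lift $\Phi$ to a ucp map $A\to P\otimes F$, and let $\eta\colon\mathcal C\to F$ be given by Theorem C. Then $\kappa\eta$ is the identity on $S$, hence on $\mathcal C$ by part 3.

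To lift a ucp map $\theta\colon\mathcal C\to B/I$, lift $\theta\kappa$ and compose with $\eta$. To lift a ucp map defined on $S$, first extend it by part 1. ∎

## References

- **[BGH]** M. Brannan, P. Ganesan, S. J. Harris, *The quantum-to-classical graph homomorphism game*, arXiv:2009.07229.
- **[BHTT]** M. Brannan, S. J. Harris, I. G. Todorov, L. Turowska, *Synchronicity for quantum non-local games*, arXiv:2106.11489.
- **[BKS]** A. Bochniak, P. Kasprzak, P. M. Sołtan, *Quantum correlations on quantum spaces*, arXiv:2105.07820.
- **[Bo]** F. Boca, *Free products of completely positive maps and spectral sets*, J. Funct. Anal. 97 (1991).
- **[BO]** N. P. Brown, N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*, American Mathematical Society, 2008.
- **[BZ]** I. Barouch Essayag, A. L. Zabokritskiy, *Self-testing $n-1$ Bell pairs with a $2\times n$ magic rectangle*, arXiv:2612.01489.
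- **[Ch]** M.-D. Choi, *Completely positive linear maps on complex matrices*, Linear Algebra Appl. 10 (1975), 285–290.
- **[DK]** K. R. Davidson, E. T. A. Kakariadis, *A proof of Boca's theorem*, arXiv:1706.01280.
- **[Fr]** T. Fritz, *Tsirelson's problem and Kirchberg's conjecture*, arXiv:1008.1168.
- **[J+]** M. Junge, M. Navascués, C. Palazuelos, D. Pérez-García, V. B. Scholz, R. F. Werner, *Connes' embedding problem and Tsirelson's problem*, J. Math. Phys. 52 (2011).
- **[KPTT]** A. Kavruk, V. I. Paulsen, I. G. Todorov, M. Tomforde, *Tensor products of operator systems*, J. Funct. Anal. 261 (2011).
- **[MPS]** L. Mančinska, J. Prakash, C. Schafhauser, *Constant-sized robust self-tests for states and measurements of unbounded dimension*, arXiv:2103.01729.
- **[Pa]** V. I. Paulsen, *Completely Bounded Maps and Operator Algebras*, Cambridge University Press, 2002.
- **[PSSTW]** V. I. Paulsen, S. Severini, D. Stahlke, I. G. Todorov, A. Winter, *Estimating quantum chromatic numbers*, arXiv:1407.6918.
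- **[TT]** I. G. Todorov, L. Turowska, *Quantum no-signalling correlations and non-local games*, arXiv:2009.07016.
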